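\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{mainresult}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The Ba{\l}aban variational problem in non-linear sigma models\\ beyond the small field condition}
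\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The background field of Ba{\l}aban's renormalization group minimizes the action for given block averages. In sigma models it has been constructed as a solution within a class of small fields. We show that, for slowly varying averages, it is the unique minimizer among all configurations, and that the action grows quadratically with the distance from it. This holds for every compact target manifold and in every dimension. The constants are independent of the volume, the block size and the number of averaging steps. We deduce that the minimal actions converge to a solution of the fixed point equation of Hasenfratz and Niedermayer. For simply connected targets we also treat arbitrary averages: every minimizer has bounded action density and is exponentially close to the local background field away from the large field region.
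\end{abstract}

\tableofcontents

\section{Introduction}

In the block spin approach to a lattice sigma model, $k$ steps of the renormalization group lead to the integral
\begin{equation}\label{integral}
\int dW\,\delta\big(\Cc^k(W),V\big)\,\mathrm e^{-\A(W)/g^2}.
\end{equation}
Here $W$ is a field on a fine lattice with values in a manifold $M$, $\Cc$ is a non-linear average over blocks of $L^d$ sites, and $V$ is a field on a coarse lattice. For small $g$ one expands around a minimum of the action $\A$ on the fibre $\Cc^k(W)=V$, called the background field. Its construction is the Ba{\l}aban variational problem.

Ba{\l}aban solved this problem for gauge theories on spaces of regular configurations \cite{Ba85}, and studied a version with linear block spins for vector models \cite{Ba96}. Dybalski, Stottmeister and Tanimoto \cite{DST24} treated $M=SU(2)$, $d=2$, $k=1$. They proved that for slowly varying $V$ there is exactly one critical point among the fields whose nearest neighbour differences are small, with thresholds depending on $L$. They left open the case of $k$ steps and the strict positivity of the fluctuation form. Goswami \cite{Go22} adapted Ba{\l}aban's $k$-step argument to $M=SU(n)$, $d=2$, with large $L$ and a logarithmic average. He obtained a unique minimal configuration within a space of regular fields and discussed its analyticity.

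Both results on sigma models impose a small field condition twice, on $W$ and on $V$. The integral (\ref{integral}) extends over the whole fibre, however, and is needed for all $V$. In this paper we remove the condition on $W$ for every compact target (Theorem~\ref{main1}). For simply connected targets we also replace the condition on $V$ by a local one (Theorem~\ref{main2}). The unrestricted minimum is the one which defines the classically perfect action of Hasenfratz and Niedermayer \cite{HN94}, studied numerically and perturbatively in the physics literature, see also \cite{BMP99}. We construct this action on slowly varying fields. We note that a continuum limit of the $O(3)$ model and mass bounds for the $O(4)$ model were recently announced in \cite{OA26a,OA26b}. Those statements concern the Gibbs measure. We have not examined their proofs and do not use them.

Let us outline the argument. We regard $M$ as a submanifold of $\R^N$, so that the action is a quadratic form. If $U$ is a critical point and $W=U+\psi$ is any other configuration, then
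\begin{equation}\label{intro-id}
\A(W)-\A(U)=\tfrac12\|\nabla\psi\|_2^2-\av{\Delta U,\psi}.
\end{equation}
The last term vanishes for $\psi$ tangent to the fibre. To control it in general we prove, on each block $B$, the Taylor estimate
\begin{equation}\label{intro-taylor}
|\Cc^k(W)-\Cc^k(U)-D\Cc^k(U)\psi|\le C\big(\|\psi\|_{2;B}^2+\|\nabla\psi\|_{2;B}^2\big).
\end{equation}
It holds for regular $U$ and arbitrary $W$, uniformly in $k$, although $\Cc^k$ is not continuous on the set of all configurations. The reason is that one averaging step at most doubles the deviation from the linear average, while the Poincar\'e inequality supplies a factor $L^{-2}\le1/4$. Relations (\ref{intro-id}), (\ref{intro-taylor}) show that every regular critical point is a strict global minimum, which also settles uniqueness. For existence we solve the critical point equation in $\R^N$ and check afterwards that the solution lies on $M$. For arbitrary $V$ we replace a minimizer by the background field inside a cube, restore the constraint near the boundary of the cube, and compare the actions.

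Several devices are borrowed. Identity (\ref{intro-id}) is used in a similar way to prove energy convexity for harmonic maps \cite{CM08}. The comparison of a non-linear average with a linear one is familiar from subdivision schemes \cite{WD05}. Our treatment of arbitrary $V$ uses the projection method of Hardt, Kinderlehrer and Lin \cite{HL87,HKL88} and Widman's hole filling \cite{Wi71}.

Some questions remain. Theorem~\ref{main2} gives closeness in the energy norm, and we do not prove a pointwise version. We do not discuss analyticity in $V$, the multiscale sequences of domains of \cite{Ba85}, or the fluctuation integral.

The paper has the following structure. Subsection~\ref{setting} states the results. Section~\ref{prep} contains estimates on iterated averages. In Section~\ref{geom} we prove (\ref{intro-taylor}), derive the critical point equation and show global minimality. Section~\ref{anal} treats existence, locality, the continuum limit and arbitrary $V$. The linear problem is solved in Appendix~\ref{app-linear}, and two auxiliary lemmas are proved in Appendix~\ref{app-tech}.

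\bigskip\noindent\textbf{Notation}
\begin{enumerate}
\item $d\ge1$, $L\ge2$, $k\ge1$ are integers, $\eta:=L^{-k}$ and $\ell_j:=L^{j-k}$ for $0\le j\le k$. Thus $\sum_j\ell_j\le2$.
\item $\La\subset\R^d$ is a product of intervals with integer endpoints, of volume $|\La|$. The lattice $\Om_j:=\La\cap\ell_j(\Z+\frac12)^d$ consists of the centres of the cubes of side $\ell_j$ tiling $\La$. The fine lattice is $\Om:=\Om_0$. The unit lattice $\Om_k$ does not depend on $k$.
\item For $y\in\Om_j$ the $j$-block $B_j(y)$ is the set of sites of $\Om$ in the cube with centre $y$. We write $x^j=y$ for $x\in B_j(y)$ and call $B(y):=B_k(y)$ a unit block. Functions on $\Om_k$ are also regarded as block-constant functions on $\Om$.
\item $Q$ maps functions on $\Om_{j-1}$ to functions on $\Om_j$ by taking the mean over the $L^d$ points in each cube. $Q_j:=Q^j$ is the mean over $j$-blocks.
\item For a bond $b=(b_-,b_+)$ of $\Om$, oriented along a coordinate axis, $\nabla f(b):=\eta^{-1}(f(b_+)-f(b_-))$. The Neumann Laplacian is $\Delta f(x):=\eta^{-2}\sum_{x'}(f(x')-f(x))$, summed over the neighbours $x'\in\Om$ of $x$.
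\item Scalar products $\av{\cdot,\cdot}$ on sites and bonds carry the weight $\eta^d$. The norms $\|\cdot\|_{2;X}$, $\|\cdot\|_{\infty;X}$ refer to the sites of $X\subset\Om$, or to the bonds with both ends in $X$. We set $\|f\|_{1,2;X}^2:=\|f\|_{2;X}^2+\|\nabla f\|_{2;X}^2$ and $\|f\|_{1,\infty;X}:=\|f\|_{\infty;X}+\|\nabla f\|_{\infty;X}$, and omit $X=\Om$.
\item For $f$ on sites or bonds, $[f]_j(y):=\ell_j^{-d}\|f\|^2_{2;B_j(y)}$ is the mean square over a $j$-block.
\item Constants $c,C,C_1,\dots$, and those implied by $O(\cdot)$, depend only on $d$ and $M$. They never depend on $L$, $k$ or $\La$.
\end{enumerate}

\subsection{The setting and results}\label{setting}

Let $M\subset\R^N$ be a compact smooth submanifold of positive dimension, without boundary. Let $\Conf(\Om_j)$ be the set of maps $\Om_j\to M$. The action and the small field region are
\begin{equation}
\A(W):=\tfrac12\|\nabla W\|_2^2,\qquad
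\Conf_\eps(\Om):=\{\,U\in\Conf(\Om)\mid\|\nabla U\|_\infty\le\eps\,\}.
\end{equation}
Likewise, $V\in\Conf_{\eps_1}(\Om_k)$ means that $|V(y)-V(y')|\le\eps_1$ for all neighbours $y,y'\in\Om_k$.

The average $\Cc(W)(y)$ is a point of $M$ nearest to $QW(y)$. If there are several such points we admit all of them. Thus a \emph{tower} over $W\in\Conf(\Om)$ is a sequence $W_j\in\Conf(\Om_j)$ with $W_0=W$ and
\begin{equation}
|W_j(y)-QW_{j-1}(y)|=\dist(QW_{j-1}(y),M),\qquad y\in\Om_j,\quad 1\le j\le k.
\end{equation}
The \emph{fibre} $\F_k(V)$ is the set of all $W$ which have a tower with $W_k=V$. It contains $\{W\mid\Cc^k(W)=V\}$ for any rule selecting among nearest points. It is compact and contains the block-constant field $V$, so we can define
\begin{equation}
S_k(V):=\min_{W\in\F_k(V)}\A(W),\qquad S_\infty(V):=\liminf_{k\to\infty}S_k(V).
\end{equation}
We will see that near a small field the tower is unique and the fibre is a smooth manifold. Critical points are those of the restriction of $\A$ to this manifold.

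\begin{mainresult}\label{main1}
There are $\eps_0,\eps_*,\gamma,C>0$, depending only on $d$ and $M$, such that the following holds for all $L\ge2$, $k\ge1$, $\La$, $0<\eps_1\le\eps_*$ and $V\in\Conf_{\eps_1}(\Om_k)$.
\begin{enumerate}
\item[(a)] There is exactly one critical point $U=U^{(k)}(V)$ in $\F_k(V)\cap\Conf_{\eps_0}(\Om)$. It satisfies $\|\nabla U\|_\infty+\|\Delta U\|_\infty\le C\eps_1$.
\item[(b)] $U$ is the unique minimizer of $\A$ on the whole fibre. For every $W\in\F_k(V)$
\begin{equation}\label{growth}
\tfrac14\|\nabla(W-U)\|_2^2\le\A(W)-\A(U)\le\tfrac34\|\nabla(W-U)\|_2^2,
\end{equation}
and $\|W-U\|_2\le C\|\nabla(W-U)\|_2$.
\item[(c)] For $V'\in\Conf_{\eps_1}(\Om_k)$ and $y\in\Om_k$
\[
\|U^{(k)}(V)-U^{(k)}(V')\|_{1,\infty;B(y)}\le C\max_{y'\in\Om_k}\mathrm e^{-\gamma|y-y'|}|V(y')-V'(y')|.
\]
\item[(d)] As $k\to\infty$, the fields $U^{(k)}(V)$, viewed as step functions, converge uniformly to a Lipschitz map $\La\to M$. Moreover,
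\begin{gather}
|S_k(V)-S_\infty(V)|\le C\eps_1^2L^{-2k}|\La|,\label{rate}\\
S_\infty(V)=L^{2-d}\min_{\tilde V\in\F_1(V)}S_\infty(\tilde V),\label{FP}
\end{gather}
where $\tilde V$ is rescaled to the unit lattice of $L\La$.
\end{enumerate}
\end{mainresult}

In the second theorem $V$ is arbitrary. For $y_0\in\Om_k$ and an integer $r\ge0$ we write $K_r:=\{z\in\R^d\mid|z-y_0|_\infty\le r+\frac12\}$ and $\Om[r]:=\Om\cap K_r$.

\begin{mainresult}\label{main2}
Let $M$ be connected and simply connected. The constants of Theorem~\ref{main1} can be chosen so that the following holds for all $L\ge3$, $k\ge1$ and $\La$. Let $V\in\Conf(\Om_k)$, let $W$ be any minimizer of $\A$ on $\F_k(V)$ and let $y_0\in\Om_k$.
\begin{enumerate}
\item[(a)] $\|\nabla W\|_{2;\Om[1]}\le C$.
\item[(b)] Suppose that $|V(y)-V(y')|\le\eps_*$ for all neighbours $y,y'\in\Om_k\cap K_R$. Let $U$ be the field given by Theorem~\ref{main1} for the box $\La\cap K_R$ and the restriction of $V$. Then
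\[
\|W-U\|_{1,2;B(y_0)}\le C\mathrm e^{-\gamma R}.
\]
\end{enumerate}
\end{mainresult}

The proofs are completed in Subsection~\ref{conclusion}.

\begin{remark} We add some comments on these statements.
\begin{enumerate}
\item Let $d=2$, $k=1$ and $M=SU(2)=S^3\subset\R^4$. Then $\Cc$ is the polar decomposition average of \cite{DST24}, the action used there is $2\A$, and their bond variable satisfies $\|\partial U(b)-1\|=L^{-1}|\nabla U(b)|$. On a lattice made of complete blocks, Theorem~\ref{main1}(a) thus gives \cite[Theorem~1]{DST24} with $\eps=\eps_0/L$ and with $\eps_1=\eps_*$ independent of $L$. The proof in \cite{DST24} needs $\eps_1\le\eps^2\le(4L)^{-2}$.
\item Parts (a) and (c) of Theorem~\ref{main1} are statements of the type known from \cite{Ba85,Go22}, obtained here for another average, all targets and all $L$. We know of no earlier counterpart of parts (b), (d) or of Theorem~\ref{main2}. The latter covers the spheres $S^{N-1}$, $N\ge3$, the groups $SU(n)$ and the complex projective spaces.
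\item Apply (\ref{growth}) along a curve in the fibre with velocity $\xi$ at $U$. It shows that the Hessian of the constrained action is at least $\frac12\|\nabla\xi\|_2^2\ge c\|\xi\|_2^2$. This answers the positivity question of \cite{DST24}, uniformly in $k$.
\item Theorem~\ref{main2} is false for $M=S^1$, see Remark~\ref{circle}.
\end{enumerate}
\end{remark}

\section{Preparations}\label{prep}

\subsection{The nearest point projection}

Let $M_\rho:=\{z\mid\dist(z,M)\le\rho\}$. By the tubular neighbourhood theorem, near $M$ the nearest point of $M$ is unique, depends smoothly on $z$, and is constant along the normal spaces. We fix $\pi\in C_c^\infty(\R^N;\R^N)$ which coincides with the nearest point map on some $M_{2\rho}$, and put $P(z):=D\pi(z)$. For $p\in M$, $P(p)$ is the orthogonal projection onto $T_pM$, and $P^\perp(p):=1-P(p)$. After decreasing $\rho$ we have, for $z\in M_\rho$,
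\begin{equation}\label{P}
P(z)=P(\pi(z))P(z),\qquad\|P(z)\|\le1+C\dist(z,M)\le\tfrac32 .
\end{equation}
The identity follows by differentiating $\pi\circ\pi=\pi$.

Any smooth $F$ with bounded first and second derivatives satisfies
\begin{equation}\label{four}
\big|\big(F(z+v)-F(z)\big)-\big(F(z'+v')-F(z')\big)\big|\le C_F\big(|v-v'|+|z-z'||v'|\big).
\end{equation}
For the remainder $H(z,v):=\pi(z+v)-\pi(z)-P(z)v$, Taylor's formula gives $|H|\le C|v|^2$, $|\partial_vH|\le C|v|$ and $|\partial_zH|\le C|v|^2$. Hence
\begin{equation}\label{H}
|H(z,v)-H(z',v')|\le C\big((|v|+|v'|)|v-v'|+|z-z'||v'|^2\big).
\end{equation}
For $p,q\in M$ we have
\begin{equation}\label{normal}
P^\perp(p)(q-p)=H(p,q-p)=O(|q-p|^2).
\end{equation}

\begin{lemma}\label{convex}
If $z=\sum_it_ip_i$ is a convex combination of points of $M$, then $\dist(z,M)\le C_1\sum_it_i|p_i-z|^2$.
\end{lemma}
\begin{proof}
We have $z=\sum_it_i\pi(p_i)=\pi(z)+\sum_it_iH(z,p_i-z)$, which proves the claim for $z\in M_\rho$. Otherwise $|p_i-z|^2\ge\rho\dist(z,M)$ for all $i$.
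\end{proof}

\subsection{Iterated averages of arbitrary configurations}\label{iterated}

Towers are formed separately in each unit block, so we work in one block $B$. The lowest non-zero Neumann eigenvalue of a $j$-block, $j\ge1$, is $4\eta^{-2}\sin^2(\frac{\pi\eta}{2\ell_j})\ge\ell_j^{-2}$. This gives the first of the inequalities
\begin{equation}\label{poincare}
[f-Q_jf(y)]_j(y)\le\ell_j^2[\nabla f]_j(y),\qquad Q[\nabla f]_{j-1}\le[\nabla f]_j .
\end{equation}
The second follows by dropping the bonds between $(j-1)$-blocks. For $f$ on sites, $Q[f]_{j-1}=[f]_j$.

\begin{lemma}\label{one}
For any tower put $e_j(W):=W_j-Q_jW$ and $E_j:=\ell_j^2[\nabla W]_j$. Then for $1\le j\le k$
\[
\dist(Q_jW,M)\le C_1E_j,\qquad|Qe_{j-1}|\le\tfrac12C_1E_j,\qquad|e_j|\le2C_1E_j .
\]
\end{lemma}
\begin{proof}
The first bound follows from Lemma~\ref{convex} and (\ref{poincare}). We prove the others by induction, starting from $e_0=0$. As $QE_{j-1}\le L^{-2}E_j\le E_j/4$, the third bound for $j-1$ implies the second for $j$. Since $QW_{j-1}=Q_jW+Qe_{j-1}$, we then get
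\[
|e_j|\le\dist(QW_{j-1},M)+|Qe_{j-1}|\le\dist(Q_jW,M)+2|Qe_{j-1}|\le2C_1E_j.\qedhere
\]
\end{proof}

We call $U:B\to M$ \emph{$\eps$-regular} if $\|\nabla U\|_{\infty;B}\le\eps\le\eps_0$. The number $\eps_0\le1$ will be decreased finitely many times, depending only on $d$ and $M$. For such $U$ we write $m_j:=QU_{j-1}$. Since $E_j\le d\ell_j^2\eps^2$, Lemma~\ref{one} gives
\begin{equation}\label{regular}
|U_j-Q_jU|+|m_j-Q_jU|\le C\ell_j^2\eps^2,\qquad
|U_j(x^j)-U(x)|+|m_j(x^j)-U(x)|\le C\ell_j\eps .
\end{equation}
For small $\eps_0$ all $m_j$ lie in $M_{\rho/2}$. Therefore the tower $U_j=\pi(m_j)$ is unique, and $\Cc^k$ is a smooth map near $U$.

In the remainder of this section and in Subsection~\ref{linearization}, $U$ is $\eps$-regular and $W$ is an arbitrary configuration with an arbitrary tower. We put
\[
\psi:=W-U,\qquad\psi_j:=W_j-U_j,\qquad\sigma_j:=\psi_j-Q_j\psi,\qquad
a_j:=\ell_j\big([\nabla\psi]_j+\eps^2[\psi]_j\big)^{1/2}.
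\]

\begin{lemma}\label{two}
There are constants $\theta,C_2>0$ such that $|\sigma_j|\le C_2a_j$ for all $j$, and $QW_{j-1}(y)\in M_\rho$ whenever $j\ge1$ and $a_j(y)\le\theta$.
\end{lemma}
\begin{proof}
We use induction on $j$, with $\sigma_0=0$. All functions on $\Om_j$ are evaluated at a fixed $y$. If $a_j>\theta$, then $|\sigma_j|\le2\operatorname{diam}M\le C_2a_j$, provided that $C_2\ge2\theta^{-1}\operatorname{diam}M$.

Let $a_j\le\theta$. Then $\ell_j^2[\nabla W]_j\le2\theta^2+2d\eps^2$. Consider the points
\[
z_1:=QW_{j-1}=Q_jW+Qe_{j-1}(W),\qquad z_0:=m_j+Q_j\psi=Q_jW+Qe_{j-1}(U).
\]
By Lemma~\ref{one} the segment between them lies within $C(\theta^2+\eps^2)$ of $M$. We choose $\theta$ and $\eps_0$ so that it lies in $M_\rho$. With $F(z):=\pi(z)-z$ we have
\begin{equation}\label{sigma}
\sigma_j=\big(\pi(z_1)-\pi(z_0)\big)+\big(F(m_j+Q_j\psi)-F(m_j)\big).
\end{equation}
Here $z_1-z_0=Q\sigma_{j-1}$, and $Qa_{j-1}\le a_j/L\le a_j/2$ by the Cauchy--Schwarz inequality. By (\ref{P}), the first term in (\ref{sigma}) is at most $\frac34C_2a_j$.

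Since $F$ vanishes on $M$, we have $F(U(x)+\psi(x))-F(U(x))=0$ for $x\in B_j(y)$. By (\ref{four}) and (\ref{regular}), the second term is at most $C(|Q_j\psi-\psi(x)|+\ell_j\eps|\psi(x)|)$. Averaging over $x$ and using (\ref{poincare}) gives the bound $C'a_j$, with $C'$ independent of $C_2$. The induction closes if $C_2\ge4C'$.
\end{proof}

\begin{corollary}\label{fibre-poincare}
On $B=B(y)$ we have $\|\psi\|_{2;B}\le C(\|\nabla\psi\|_{2;B}+|\psi_k(y)|)$.
\end{corollary}
\begin{proof}
By (\ref{poincare}), $\|\psi\|_{2;B}\le\|\nabla\psi\|_{2;B}+|Q_k\psi|$. By Lemma~\ref{two}, $|Q_k\psi|\le|\psi_k|+C_2(\|\nabla\psi\|_{2;B}+\eps\|\psi\|_{2;B})$. It suffices to require $C_2\eps_0\le\frac12$.
\end{proof}

\section{Geometric considerations}\label{geom}

\subsection{Linearization of the constraint}\label{linearization}

For $x\in B$ we define the matrices
\begin{equation}
T_0(x):=P(U(x)),\qquad T_j(x):=P(m_j(x^j))\,T_{j-1}(x),\qquad T_U:=T_k .
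\end{equation}
By the chain rule, the derivative of $\Cc^k$ at $U$ maps a tangent field $\xi$ to $Q_k(T_U\xi)$.

\begin{lemma}\label{T}
If $U,U'$ are $\eps$-regular, then on $B$
\[
\|T_U-P(U)\|\le C\eps,\qquad\|T_{U'}-T_U\|\le C\|U'-U\|_{1,\infty;B}.
\]
\end{lemma}
\begin{proof}
By (\ref{P}), $T_{j-1}=P(U_{j-1})T_{j-1}$. Hence $T_U=(1+X_k)\cdots(1+X_1)P(U)$, where
\begin{equation}\label{X}
X_j(x):=P(m_j(x^j))-P(U_{j-1}(x^{j-1})),\qquad\|X_j\|\le C\ell_j\eps
\end{equation}
by (\ref{regular}). As $\sum_j\ell_j\le2$, the first bound follows.

Now take $W=U'$. By Lemma~\ref{two}, $|\psi_{j-1}(x^{j-1})-\psi(x)|\le C\ell_{j-1}\|\psi\|_{1,\infty;B}$. Thus $\psi_{j-1}$ is bounded by $C\|\psi\|_{1,\infty;B}$, and its oscillation over a $j$-block is at most $C\ell_j\|\psi\|_{1,\infty;B}$. We apply (\ref{four}) to
\[
X_j'-X_j=\big(P(m_j+Q\psi_{j-1})-P(m_j)\big)-\big(P(U_{j-1}+\psi_{j-1})-P(U_{j-1})\big)
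\]
and get $\|X_j'-X_j\|\le C\ell_j\|\psi\|_{1,\infty;B}$. Exchanging the factors of the product one at a time gives the second bound.
\end{proof}

The next proposition is the estimate (\ref{intro-taylor}). It assumes nothing about the size of $\psi$.

\begin{proposition}\label{taylor}
On $B=B(y)$ we have
\begin{align}
|\psi_k-Q_k(T_U\psi)|&\le C\|\psi\|_{1,2;B}^2,\label{taylor1}\\
|\psi_k-Q_k\psi|&\le C\big(\eps\|\psi\|_{2;B}+\|\psi\|_{1,2;B}^2\big).\label{taylor2}
\end{align}
\end{proposition}
\begin{proof}
Let $h_j:=[\psi]_j+[\nabla\psi]_j$. Then $Qh_{j-1}\le h_j$, $h_k=\|\psi\|^2_{1,2;B}$ and $a_j^2\le\ell_j^2h_j$. By Lemma~\ref{two}, $|\psi_j|^2\le Ch_j$. The quantities $t_j:=P(U_j)\psi_j-Q_j(T_j\psi)$ satisfy $t_0=0$ and
\[
t_j=P(m_j)Qt_{j-1}+r_j,\qquad r_j:=P(U_j)\psi_j-P(m_j)Q\big(P(U_{j-1})\psi_{j-1}\big).
\]
We claim that $|r_j|\le C\ell_jh_j$. Where $a_j>\theta$, this holds because $|r_j|\le C\le C\theta^{-2}a_j^2$.

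Where $a_j\le\theta$, put $v:=Q\psi_{j-1}$. By Lemma~\ref{two}, $\psi_j=\pi(m_j+v)-\pi(m_j)$. Using (\ref{P}) we obtain
\begin{equation}\label{r}
r_j=P(U_j)H(m_j,v)+P(m_j)Q\big(P^\perp(U_{j-1})\psi_{j-1}\big).
\end{equation}
We have $P(m_j)P^\perp(U_{j-1})=X_jP^\perp(U_{j-1})$. So, by (\ref{X}) and (\ref{normal}), the second term in (\ref{r}) is at most $C\ell_jQ|\psi_{j-1}|^2\le C\ell_jh_j$. For the first term let $x$ be any site of the $j$-block. By (\ref{normal}), $P(U(x))H(U(x),\psi(x))=0$. Subtracting this expression and using (\ref{H}), (\ref{regular}), we find
\[
|P(U_j)H(m_j,v)|\le C\big(|v|+|\psi(x)|\big)|v-\psi(x)|+C\ell_j|\psi(x)|^2 .
\]
Since $v=Q_j\psi+Q\sigma_{j-1}$, we have $[v-\psi]_j\le Ca_j^2$ and $|v|^2\le Ch_j$. Averaging over $x$ proves the claim.

It follows that $|t_j|\le(1+C\ell_j)Q|t_{j-1}|+C\ell_jh_j$, hence $|t_k|\le Ch_k$. Also $|P^\perp(U_k)\psi_k|\le C|\psi_k|^2\le Ch_k$. This gives (\ref{taylor1}). For (\ref{taylor2}) we write $T_U\psi-\psi=(T_U-P(U))\psi-P^\perp(U)\psi$ and use Lemma~\ref{T} and (\ref{normal}).
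\end{proof}

\subsection{Derivation of the critical point equation}

We need a test function in each unit block. Let $\chi_y(x)$ be the multiple of $\prod_{\mu=1}^d(s_0-|x_\mu-y_\mu|)_+$ with $Q_k\chi_y(y)=1$, where $s_0=\frac12$ for $L=2$ and $s_0=\frac16$ for $L\ge3$. The normalizing Riemann sums are positive, depend only on $s_0$ and the integer $\eta^{-1}$, and have a positive limit as $\eta\to0$. Thus $\chi_y\ge0$ is supported in $B(y)$ and $\|\chi_y\|_{1,\infty}\le C$.

Let $U\in\F_k(V)\cap\Conf_\eps(\Om)$, $\eps\le\eps_0$, and $v\in T_{V(y)}M$. By Lemma~\ref{T} and (\ref{regular}),
\begin{equation}\label{test}
Q_k(T_U\xi)(y)=v+O(\eps|v|)\qquad\text{for }\xi:=\chi_yP(U)v .
\end{equation}
For small $\eps_0$ the map $\Cc^k$ is therefore a submersion at $U$, and $\F_k(V)$ is a manifold near $U$. By the Lagrange multiplier rule, $U$ is a critical point if and only if
\begin{equation}\label{EL}
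-P(U)\Delta U=T_U^*\la\quad\text{for some $\la$ on $\Om_k$ with }\la(y)\in T_{V(y)}M .
\end{equation}
The normal part of $\Delta U$ contains only first differences. Indeed, by (\ref{normal}), for any $U\in\Conf(\Om)$
\[
\N(U)(x):=P^\perp(U(x))\Delta U(x)=\eta^{-2}\sum_{x'}H\big(U(x),U(x')-U(x)\big).
\]
For $U,U'\in\Conf_\eps(\Om)$ we conclude from (\ref{H}) that
\begin{equation}\label{N}
|\N(U)|\le C\eps^2,\qquad
|\N(U')-\N(U)|(x)\le C\eps\Big(|U'-U|(x)+\max_{b\ni x}|\nabla(U'-U)(b)|\Big).
\end{equation}

\begin{proposition}\label{critical}
A critical point $U\in\F_k(V)\cap\Conf_\eps(\Om)$, $\eps\le\eps_0$, and its multiplier satisfy
\begin{equation}\label{system}
-\Delta U=\la+f_V(U,\la),\qquad f_V(U,\la):=\big(T_U^*-P(V)\big)P(V)\la-\N(U).
\end{equation}
Moreover, $\|\la\|_\infty+\|\Delta U\|_\infty\le C\eps$.
\end{proposition}
\begin{proof}
Equation (\ref{system}) is (\ref{EL}) with $\N(U)$ subtracted on both sides. We test (\ref{EL}) with the field $\xi$ of (\ref{test}) for $v=\la(y)$. This gives $(1-C\eps)|\la(y)|^2\le\av{\nabla U,\nabla\xi}\le C\eps|\la(y)|$, hence the bound on $\la$ for small $\eps_0$. The bound on $\Delta U$ follows from (\ref{system}) and (\ref{N}).
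\end{proof}

\subsection{Critical points are global minima}

\begin{theorem}\label{stability}
Let $U\in\F_k(V)\cap\Conf_\eps(\Om)$, $\eps\le\eps_0$, be a critical point. Let $W\in\Conf(\Om)$ be any configuration with any tower, and $\psi:=W-U$. Then
\begin{equation}\label{identity}
\A(W)-\A(U)=\tfrac12\|\nabla\psi\|_2^2+\sum_{y\in\Om_k}J_y(\psi),
\end{equation}
where $J_y(\psi)$ depends on $\psi$ only through its restriction to $B(y)$, and
\begin{equation}\label{J}
|J_y(\psi)|\le C_3\eps\big(\|\nabla\psi\|_{2;B(y)}^2+|W_k(y)-V(y)|\big).
\end{equation}
\end{theorem}
\begin{proof}
Identity (\ref{identity}) holds with $J_y:=-Q_k(\Delta U\cdot\psi)(y)$. By (\ref{EL}),
\[
J_y=\la(y)\cdot Q_k(T_U\psi)(y)-Q_k\big(\N(U)\cdot P^\perp(U)\psi\big)(y).
\]
By Proposition~\ref{critical} and (\ref{taylor1}), the first term is at most $C\eps(|\psi_k(y)|+\|\psi\|^2_{1,2;B(y)})$. By (\ref{N}) and (\ref{normal}), the second is at most $C\eps^2\|\psi\|^2_{2;B(y)}$. Corollary~\ref{fibre-poincare} and $|\psi_k|^2\le C|\psi_k|$ now give (\ref{J}).
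\end{proof}

We fix $\eps_0$ by the last requirement $C_3\eps_0\le\frac14$. Then, for all $W\in\Conf(\Om)$,
\begin{equation}\label{penalty}
\A(W)\ge\A(U)+\tfrac14\|\nabla(W-U)\|_2^2-C_3\eps\sum_{y\in\Om_k}|W_k(y)-V(y)|.
\end{equation}

\begin{corollary}\label{unique}
A critical point in $\F_k(V)\cap\Conf_{\eps_0}(\Om)$ has all the properties stated in Theorem~\ref{main1}(b). In particular there is at most one.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{stability} and Corollary~\ref{fibre-poincare} to a tower with $W_k=V$.
\end{proof}

\section{Analytic considerations}\label{anal}

The analytic input is the following estimate for the linear problem. It is proved in Appendix~\ref{app-linear}.

\begin{proposition}\label{linear}
For any $f:\Om\to\R^N$ and $g:\Om_k\to\R^N$ there are unique $u:\Om\to\R^N$ and $\la:\Om_k\to\R^N$ with
\begin{equation}\label{lin}
-\Delta u=\la+f,\qquad Q_ku=g .
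\end{equation}
There are $\gamma,C>0$, depending only on $d$, such that for every $z_0\in\R^d$ and $\omega(z):=\mathrm e^{-\gamma|z-z_0|}$
\begin{equation}\label{lin-bound}
\|\omega u\|_\infty+\|\omega\nabla u\|_\infty+\|\omega\la\|_\infty\le C\big(\|\omega f\|_\infty+\|\omega g\|_\infty\big).
\end{equation}
\end{proposition}

On bonds $\omega$ is evaluated at the midpoint. Taking the supremum over $z_0$ gives (\ref{lin-bound}) with $\omega=1$. In Subsections~\ref{existence}--\ref{limit} we assume $V\in\Conf_{\eps_1}(\Om_k)$, with $\eps_1$ small depending only on $d$ and $M$.

\subsection{Existence of solutions of the critical point equation}\label{existence}

\begin{proposition}\label{exist}
There is a critical point in $\F_k(V)\cap\Conf_{C\eps_1}(\Om)$.
\end{proposition}
\begin{proof}
\emph{The linear solution.} Let $(u_0,\la_0)$ solve (\ref{lin}) with $f=0$, $g=V$. For $y\in\Om_k$ the pair $(u_0-V(y),\la_0)$ solves it with $g=V-V(y)$. For $z_0=y$ this $g$ satisfies $\|\omega g\|_\infty\le C\eps_1$. As $y$ is arbitrary, we get
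\[
\|u_0-V\|_\infty+\|\nabla u_0\|_\infty+\|\la_0\|_\infty\le C_4\eps_1=:\delta/2 .
\]

\emph{The fixed point.} Let $\mathrm X$ be the compact convex set of pairs $\phi:\Om\to\R^N$, $\la:\Om_k\to\R^N$ with
\[
\|\phi-V\|_\infty+\|\nabla\phi\|_\infty+\|\la\|_\infty\le\delta .
\]
For small $\delta$ the field $U:=\pi(\phi)$ belongs to $\Conf_{C\delta}(\Om)$ and satisfies $|U-V|\le2\delta$. We map $(\phi,\la)$ to the solution of (\ref{lin}) with
\[
f=f_V(U,\la),\qquad g=V-(U_k-Q_kU).
\]
This map is continuous. By Lemma~\ref{T}, (\ref{N}) and (\ref{regular}), $\|f\|_\infty+\|g-V\|_\infty\le C\delta^2$. The image thus differs from $(u_0,\la_0)$ by at most $C\delta^2\le\delta/2$ and lies in $\mathrm X$. Brouwer's theorem gives a fixed point $(\phi,\la)$. It satisfies $\|\Delta\phi\|_\infty\le C\delta$.

\emph{The fixed point lies on $M$.} Put
\[
\nu:=\phi-U,\qquad\la^\perp:=P^\perp(V)\la,\qquad\zeta:=P(U)\Delta U+T_U^*P(V)\la,\qquad\Pi:=P(U).
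\]
Then $\Pi\nu=0$, $\Pi\zeta=\zeta$ and $|\nu|\le\delta$. The fixed point equations read
\begin{equation}\label{nu}
-\Delta\nu=\la^\perp+\zeta,\qquad Q_k\nu=V-U_k .
\end{equation}
Let $Y:=\|\nu\|_{1,\infty}+\|\la^\perp\|_\infty$. Since $\Pi=(P\circ\pi)(\phi)$, Taylor's formula gives $\|\nabla\Pi\|_\infty+\|\Delta\Pi\|_\infty\le C\delta$. By the lattice product rule,
\[
0=\Delta(\Pi\nu)(x)=\Pi(x)\Delta\nu(x)+\Delta\Pi(x)\,\nu(x)+\sum_{b\ni x}\nabla\Pi(b)\nabla\nu(b),
\]
so $|\Pi\Delta\nu|\le C\delta Y$. Also $|\Pi\la^\perp|=|(\Pi-P(V))\la^\perp|\le C\delta Y$. Applying $\Pi$ to (\ref{nu}) we obtain $\|\zeta\|_\infty\le C\delta Y$. Next,
\[
|P(V)(V-U_k)|=|Q_k((P(V)-\Pi)\nu)|\le C\delta Y,\qquad
|P^\perp(V)(V-U_k)|\le C|Q_k\nu|^2\le C\delta Y,
\]
where we used (\ref{normal}). Proposition~\ref{linear}, applied to (\ref{nu}), now gives $Y\le C\delta Y$. Hence $Y=0$ for small $\delta$. It follows that $\phi=U$, $U_k=V$, $\la$ is tangent and $\zeta=0$, which is (\ref{EL}).
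\end{proof}

\subsection{Exponential locality}

\begin{proposition}\label{local}
The critical points $U,U'$ associated with $V,V'\in\Conf_{\eps_1}(\Om_k)$ satisfy the bound of Theorem~\ref{main1}(c).
\end{proposition}
\begin{proof}
Let $\psi:=U'-U$. The pair $(\psi,\la'-\la)$ solves (\ref{lin}) with $f=f_{V'}(U',\la')-f_V(U,\la)$ and $g=Q_k\psi$. Let $Y$ be the left-hand side of (\ref{lin-bound}) for this pair. As both multipliers are tangent,
\[
f=\big(T_{U'}^*-P(V')\big)(\la'-\la)+\big(T_{U'}^*-T_U^*-P(V')+P(V)\big)\la-\N(U')+\N(U).
\]
The weight $\omega$ changes by a bounded factor over a bounded distance. So Lemma~\ref{T}, Proposition~\ref{critical} and (\ref{N}) give $\|\omega f\|_\infty\le C\eps_1(Y+\|\omega(V'-V)\|_\infty)$.

On each unit block, (\ref{regular}) gives $\|\psi\|_{1,\infty;B}\le|V'-V|+C\eps_1\le C$. Hence $\|\psi\|_{1,\infty;B}^2\le C|V'-V|+C\eps_1\|\psi\|_{1,\infty;B}$. By (\ref{taylor2}), $\|\omega g\|_\infty\le C\|\omega(V'-V)\|_\infty+C\eps_1Y$. For small $\eps_1$, (\ref{lin-bound}) yields $Y\le C\|\omega(V'-V)\|_\infty$. It remains to set $z_0=y$.
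\end{proof}

\subsection{The continuum limit}\label{limit}

\begin{proposition}\label{continuum}
The statements of Theorem~\ref{main1}(d) hold.
\end{proposition}
\begin{proof}
Let $U:=U^{(k)}(V)$ and $U':=U^{(k+1)}(V)$. They live on the lattices with spacings $\eta=L^{-k}$ and $\eta/L$. Their actions are $S_k:=S_k(V)$ and $S_{k+1}:=S_{k+1}(V)$, both at most $C\eps_1^2|\La|$. We put $\kappa:=\eta^2\eps_1^2$ and use the interpolation $I$ of Lemma~\ref{interpolation}.

Let $F$ be either $QU'$ or $IU$. The segment between two neighbouring values of $F$ consists of convex combinations of points of $M$ at mutual distance at most $C\eta\eps_1$. By Lemma~\ref{convex} it lies within $C\kappa$ of $M$. Thus, by (\ref{P}),
\begin{equation}\label{proj}
|\pi(F)-F|\le C\kappa,\qquad|\nabla\pi(F)|\le(1+C\kappa)|\nabla F|.
\end{equation}
The field $U_1'=\pi(QU')$ belongs to $\F_k(V)$. By (\ref{proj}) and Lemma~\ref{interpolation},
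\begin{equation}\label{down}
S_k\le\A(U_1')\le S_{k+1}+C\kappa|\La| .
\end{equation}

Conversely, let $W:=\pi(IU)$. It is $C\eps_1$-regular, and $\A(W)\le S_k+C\kappa|\La|$ for the same reasons. By (\ref{regular}) and (\ref{proj}), $W_1=QIU+O(\kappa)$. Lemma~\ref{interpolation} and $\|\Delta U\|_\infty\le C\eps_1$ give, for $\psi:=W_1-U$,
\[
\|\psi\|_2\le C\eta^2\eps_1|\La|^{1/2},\qquad
\|\nabla\psi\|_2\le C\eta^{-1}\|\psi\|_2\le C\eta\eps_1|\La|^{1/2}.
\]
We apply (\ref{taylor2}) to $U$ and $W_1$ and sum over the blocks:
\[
\sum_y|W_{k+1}(y)-V(y)|\le C\big(|\La|^{1/2}\|\psi\|_2+\|\psi\|_{1,2}^2\big)\le C\eta^2\eps_1|\La| .
\]
Now (\ref{penalty}) for $U'$ gives $S_{k+1}\le\A(W)+C\kappa|\La|\le S_k+C\kappa|\La|$. Together with (\ref{down}) this shows $|S_{k+1}-S_k|\le C\eps_1^2L^{-2k}|\La|$, and (\ref{rate}) follows by summation.

We also obtain $\A(U_1')-\A(U)\le C\kappa|\La|$, so $\|U_1'-U\|_2^2\le C\kappa|\La|$ by Corollary~\ref{unique}. In view of (\ref{regular}), the step functions $U'$ and $U$ differ by at most $C\eps_1L^{-k}|\La|^{1/2}$ in $\mathcal L^2(\La)$. Hence $U^{(k)}$ converges in $\mathcal L^2(\La)$. Since $|U^{(k)}(z)-U^{(k)}(z')|\le C\eps_1(|z-z'|+L^{-k})$, the convergence is uniform and the limit is Lipschitz.

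Finally, by splitting off the last step of a tower and rescaling,
\[
S_{k+1}(V)=L^{2-d}\min_{\tilde V\in\F_1(V)}S_k(\tilde V).
\]
Thus $S_\infty(V)\le L^{2-d}S_\infty(\tilde V)$ for every $\tilde V\in\F_1(V)$. The minimum is attained at $\tilde V^k:=\Cc^k(U^{(k+1)})$, whose neighbouring values differ by at most $C\eps_1$, by (\ref{regular}). Let $\tilde V\in\F_1(V)$ be a limit point of this sequence. After decreasing the threshold for $\eps_1$, the results above apply to $\tilde V$ and all $\tilde V^k$. So $S_k(\tilde V)\to S_\infty(\tilde V)$, and (\ref{penalty}) gives $|S_k(\tilde V^k)-S_k(\tilde V)|\le C\sum_y|\tilde V^k(y)-\tilde V(y)|$. Passing to the limit along a subsequence we get $S_\infty(V)=L^{2-d}S_\infty(\tilde V)$, which proves (\ref{FP}).
\end{proof}

\subsection{Minimizers for arbitrary coarse fields}\label{rough}

In this subsection $L\ge3$ and $M$ is connected and simply connected. Cutting and pasting of configurations violates the constraint, so we first show how to restore it. For $0<\tau\le\frac15$ let $B^\circ(y)$ be the set of sites of $B(y)$ at distance at least $\tau$ from the boundary of the unit cube centred at $y$.

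\begin{lemma}\label{repair}
There is $\tau>0$, depending only on $d$ and $M$, with the following property. Let $U$ be $\tau$-regular on $B=B(y)$, and let $Z:B\to M$ agree with $U$ on $B^\circ(y)$. Then there is $\tilde Z:B\to M$ which has a tower ending at $U_k(y)$, equals $Z$ where $\chi_y=0$, and satisfies
\[
\|\tilde Z-Z\|_{1,\infty;B}\le C\min\{1,\|Z-U\|_{1,2;B}\}.
\]
\end{lemma}
\begin{proof}
Fix a tower over $Z$ and put $p:=U_k(y)$, $s:=Q(Z_{k-1}-U_{k-1})(y)$. By Lemma~\ref{two}, $|s|\le C\|Z-U\|_{1,2;B}$. We claim that also $|s|\le C\tau^{1/3}$. In this proof the constants do not depend on $\tau$.

Let $i\in\{0,\dots,k-1\}$ be minimal with $\ell_{i+1}>\tau$. Then $\ell_i\le\tau$ or $i=0$. In both cases the cubes of the $i$-blocks not contained in $B^\circ(y)$ lie within $2\tau$ of the boundary, so these blocks form a fraction at most $4d\tau$. On the other $i$-blocks $Z_i=U_i=p+O(\tau)$. Hence the mean of $|Z_i-p|$ is at most $C\tau$. Since $p\in M$ and $Z_j$ is nearest to $QZ_{j-1}$, we have $|Z_j-p|\le2|QZ_{j-1}-p|$. Therefore $|QZ_{k-1}-p|\le C2^{k-1-i}\tau$. Now $3^{k-1-i}\le\ell_{i+1}^{-1}<\tau^{-1}$ and $2\le3^{2/3}$, so $2^{k-1-i}\le\tau^{-2/3}$. As $QU_{k-1}=p+O(\tau)$, the claim follows.

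For small $\xi\in T_pM$ let $U^\xi:=\pi(U+\chi_y\xi)$. By (\ref{four}), $\|U^\xi-U\|_{1,\infty;B}\le C|\xi|$. So for small $\tau$ and $\xi$ this field is $\eps_0$-regular, and its tower depends continuously on $\xi$. We have $U^\xi-U=\chi_y\xi+O(\tau|\xi|+|\xi|^2)$, and (\ref{taylor2}) gives
\[
U_k^\xi(y)=p+\xi+O(\tau|\xi|+|\xi|^2).
\]
The $(k-1)$-blocks which meet the support of $\chi_y$ are at distance at least $\lfloor L/3\rfloor/L\ge\frac15$ from the boundary, so they lie in $B^\circ(y)$. The field $Z^\xi:=Z+U^\xi-U$ equals $U^\xi$ on these blocks and $Z$ on the others. Hence it is $M$-valued and has a tower with $QZ^\xi_{k-1}=s+QU^\xi_{k-1}$. For small $\tau$ this point lies in $M_\rho$, so the tower ends at $q(\xi):=\pi(s+QU_{k-1}^\xi)$. We have
\[
|q(\xi)-p-\xi|\le C_5\big(|s|+\tau|\xi|+|\xi|^2\big).
\]
For small $\tau$ the continuous map $\xi\mapsto\xi-P(p)(q(\xi)-p)$ thus sends the ball $|\xi|\le2C_5|s|$ of $T_pM$ into itself. At a fixed point, $P(p)(q(\xi)-p)=0$. Then (\ref{normal}) gives $|q(\xi)-p|\le C|q(\xi)-p|^2$, while $|q(\xi)-p|\le C\tau^{1/3}$. So $q(\xi)=p$ for small $\tau$, and we take $\tilde Z:=Z^\xi$.
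\end{proof}

We fix this $\tau$. Since $L\ge3$, the function $\chi_y$ vanishes on the outermost sites of $B(y)$. Thus the correction $\tilde Z-Z$ does not affect bonds between different unit blocks.

\begin{proposition}\label{large}
The statements of Theorem~\ref{main2} hold.
\end{proposition}
\begin{proof}
For $r\ge1$ let $\varphi(x):=(1-\tau^{-1}\dist(x,\R^d\setminus K_r))_+$. Then $|\nabla\varphi|\le C$ and $\varphi=1$ outside $\Om[r]$. Moreover, $\varphi=0$ on $\Om[r-1]$ and on $B^\circ(y)$ for all $y\in\Om_k\cap K_r$. We use the random projections $\pi_a$ of Lemma~\ref{projection}.

(a) Let $D(r):=\|\nabla W\|^2_{2;\Om[r]}$. Let $\tilde V(x):=\min\{1,t(x)/\tau\}V(x^k)$, where $t(x)$ is the distance from $x$ to the boundary of its unit cube. Then $|\nabla\tilde V|\le C$ on all bonds. The field $F:=\varphi W+(1-\varphi)\tilde V$ satisfies $|\nabla F|\le|\nabla W|+C$ everywhere, and $|\nabla F|\le C$ inside $\Om[r-1]$. By Lemma~\ref{projection} we can choose $a$ so that $Z:=\pi_a(F)$ obeys
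\[
\|\nabla Z\|^2_{2;\Om[r+1]}\le C\big(D(r+1)-D(r-1)+r^d\big).
\]
We have $Z=W$ outside $\Om[r]$, and $Z=V(y)$ on $B^\circ(y)$ for $y\in K_r$. In these blocks we apply Lemma~\ref{repair} with $U$ equal to the constant $V(y)$. This gives $\tilde Z\in\F_k(V)$, which obeys the same bound and equals $W$ outside $\Om[r]$. By minimality, $D(r+1)\le\|\nabla\tilde Z\|^2_{2;\Om[r+1]}$. After rearranging,
\[
D(r-1)\le qD(r+1)+r^d,\qquad q:=1-1/C<1 .
\]
The lattice is finite, so $D$ is bounded. Iteration gives $D(1)\le\sum_{i\ge0}q^i(2i+2)^d\le C$.

(b) We take $\eps_*$ so small that $U$ is $\tau$-regular. On $\Om[R]$ let $\psi:=W-U$, and now $D(r):=\|\nabla\psi\|^2_{2;\Om[r]}$. For $1\le r\le R-1$ put $Z:=\pi_a(U+\varphi\psi)$. Then $Z=U$ where $\varphi=0$ and $Z=W$ where $\varphi=1$. Where $|\psi|\le\rho/2$ we have $Z=\pi(U+\varphi\psi)$. As $M$ is bounded, it follows that $|Z-U|\le C|\psi|$ everywhere. We claim that on each bond
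\begin{equation}\label{bond}
\mathbb E|\nabla(Z-U)(b)|^2\le CG(b)^2,\qquad G(b):=|\nabla\psi(b)|+|\psi(b_-)|+|\psi(b_+)| .
\end{equation}
If $|\psi|\le\rho/2$ at both ends, this follows from (\ref{four}). Otherwise $G(b)\ge\rho/2$, and Lemma~\ref{projection} bounds the left-hand side by $C(1+G(b)^2)\le CG(b)^2$.

The field $Z-U$ vanishes on $\Om[r-1]$. A bond not contained in $\Om[r-1]$ has an end $x\notin\Om[r-1]$, and $G(b)\le2|\nabla\psi(b)|+2|\psi(x)|$. We sum (\ref{bond}) and use Corollary~\ref{fibre-poincare}, with $\psi_k=0$, in the blocks of $\Om[r+1]\setminus\Om[r-1]$. For a suitable $a$ this gives
\[
\|Z-U\|^2_{1,2;\Om[r+1]}\le C\big(D(r+1)-D(r-1)\big).
\]
We apply Lemma~\ref{repair} in the blocks of $\Om[r]$ and extend the result by $W$. We obtain $\tilde Z\in\F_k(V)$, which obeys the same bound and equals $W$ outside $\Om[r]$. Put $\tilde\psi:=\tilde Z-U$.

The gradients of $W$ and $\tilde Z$ differ only on bonds in $\Om[r+1]\subset\Om[R]$. So $\A(W)\le\A(\tilde Z)$ holds also for the action of the box $\La\cap K_R$. We expand both sides by (\ref{identity}) and cancel the common terms:
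\[
\tfrac12D(r+1)+\sum_{y\in K_r}J_y(\psi)\le\tfrac12\|\nabla\tilde\psi\|^2_{2;\Om[r+1]}+\sum_{y\in K_r}J_y(\tilde\psi).
\]
By (\ref{J}), $D(r+1)\le3\|\nabla\tilde\psi\|^2_{2;\Om[r+1]}\le C(D(r+1)-D(r-1))$. That is, $D(r-1)\le qD(r+1)$ with a constant $q<1$. By part (a), $D(R)\le C(R+1)^d$. Hence $D(0)\le Cq^{\lfloor R/2\rfloor}(R+1)^d$. Corollary~\ref{fibre-poincare} completes the proof, after decreasing $\gamma$.
\end{proof}

\begin{remark}\label{circle}
Suppose that Theorem~\ref{main2} were true for $M=S^1$, $d=2$. Take $\La=[-n,n]^2$ and $V(y)=y/|y|$. Part (b) with $R=\lfloor n/2\rfloor$ and Theorem~\ref{main1}(a) would give $\|W-V(y)\|_{1,2;B(y)}\le C/n$ in all blocks along $\partial\La$. By part (a), a subsequence of the minimizers would converge in $\mathcal L^2$, as $k\to\infty$, to a map $w\in H^1(\La;S^1)$ obeying the same bounds. Such a map has the form $\mathrm e^{\mathrm i\alpha}$ with $\alpha\in H^1(\La;\R)$ \cite{BZ88}. By the Poincar\'e inequality, the means $\bar\alpha(y)$ over adjacent boundary squares differ by $O(1/n)$, and $\mathrm e^{\mathrm i\bar\alpha(y)}=V(y)+O(1/n)$. For large $n$ this is impossible, because $V$ winds once along the boundary.
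\end{remark}

\subsection{The main results}\label{conclusion}

We choose $\eps_*$ below the finitely many thresholds of this section, and so that the critical point of Proposition~\ref{exist} lies in $\Conf_{\eps_0/2}(\Om)$. Parts (a) and (b) of Theorem~\ref{main1} follow from Propositions~\ref{exist}, \ref{critical} and Corollary~\ref{unique}. Parts (c) and (d) are Propositions~\ref{local} and~\ref{continuum}. Theorem~\ref{main2} is Proposition~\ref{large}.\hfill$\Box$

\appendix
\section{Bounds for the linear problem}\label{app-linear}

Estimates of the type (\ref{lin-bound}) are a standard part of Ba{\l}aban's method, cf.\ \cite{Ba85,DST24}. We need constants independent of both $L$ and $k$, so we give a direct proof. It combines a weighted energy estimate in the spirit of \cite{CT73} with a lattice version of the barrier argument of \cite[Section~3.4]{GT}.

\begin{lemma}\label{gradient}
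For $\gamma\le1$ and any $u:\Om\to\R^N$ we have $\|\omega\nabla u\|_\infty\le C(\|\omega u\|_\infty+\|\omega\Delta u\|_\infty)$.
\end{lemma}
\begin{proof}
By taking scalar products with unit vectors we may assume that $u$ is real. We extend $u$ to $\eta(\Z+\frac12)^d$ by even reflections in the faces of $\La$. The free Laplacian of the extension is the extension of $\Delta u$.

Fix a bond $b$. Choose coordinates $(t,z)\in\eta(\Z+\frac12)\times\eta\Z^{d-1}$ centred at its midpoint, with $t$ along $b$. Let $A>0$ bound $|u|+|\Delta u|$ on $\{|t|\le2,\ |z|_\infty\le1\}$. Reflecting a point back into $\La$ does not increase its distance from $b$, so it suffices to prove $|\nabla u(b)|\le3dA$. Put
\[
w(t,z):=\tfrac12\big(u(t,z)-u(-t,z)\big),\qquad
h(t,z):=A\big(|z|^2+d(3t-t^2+\eta^2/4)\big),\qquad v:=h\pm w .
\]
As $\Delta h=-2A$, we have $\Delta v<0$ on $\mathcal D:=\{0<t<1,\ |z|_\infty<1\}$. At the outer neighbours of $\mathcal D$ with $t>0$ we have $h\ge A$, hence $v\ge0$. Furthermore, $v(-\eta/2,z)+v(\eta/2,z)=2A|z|^2\ge0$. If the minimum of $v$ over $\mathcal D$ were negative, then $v$ would be at least as large at all neighbours of the minimum point. This contradicts $\Delta v<0$. Thus $|w(\eta/2,0)|\le h(\eta/2,0)=3dA\eta/2$, which is the required bound.
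\end{proof}

\begin{proof}[Proof of Proposition~\ref{linear}]
If $f=0$ and $g=0$, then $\|\nabla u\|_2^2=\sum_y\la(y)\cdot Q_ku(y)=0$, so $u=0$ and $\la=0$. The linear system (\ref{lin}) is square, hence uniquely solvable.

Let $D(y)^2$ be the sum of $\eta^d|\nabla u(b)|^2$ over the bonds with at least one end in $B(y)$. Let $s(y):=\|f\|_{\infty;B(y)}+|g(y)|$ and $\Theta:=\|\omega f\|_\infty+\|\omega g\|_\infty$. We have $\la(y)=\av{\nabla\chi_y,\nabla u}-\av{\chi_y,f}$. Together with (\ref{poincare}) this gives
\begin{equation}\label{block}
\|u\|_{2;B(y)}+|\la(y)|\le C\big(D(y)+s(y)\big).
\end{equation}
Fix $y_1\in\Om_k$ and put $w(z):=\mathrm e^{-4\gamma|z-y_1|}$ with $\gamma\le1$. Testing (\ref{lin}) with $wu$ yields
\[
\av{\nabla u,\nabla(wu)}=\av{f,wu}+\sum_y\la(y)\cdot Q_k(wu)(y).
\]
Here $\nabla(wu)(b)=w(b_+)\nabla u(b)+\nabla w(b)\,u(b_-)$ and $|\nabla w(b)|\le C\gamma w(b_-)$. Moreover, $|Q_k(wu)(y)|\le w(y)(|g(y)|+C\gamma\|u\|_{2;B(y)})$. Using (\ref{block}) we get
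\[
\sum_yw(y)D(y)^2\le C\sum_yw(y)\big(D(y)+s(y)\big)\big(\gamma D(y)+s(y)\big),
\]
with $C$ independent of $\gamma$. We fix $\gamma$ small and obtain $D(y_1)^2\le C\sum_yw(y)s(y)^2$. Since $\omega(y_1)s(y)\le C\Theta\,\mathrm e^{\gamma|y-y_1|}$, it follows that $\omega(y_1)D(y_1)\le C\Theta$. By (\ref{block}) and (\ref{lin}),
\begin{equation}\label{L2}
\max_y\omega(y)\|u\|_{2;B(y)}+\|\omega\la\|_\infty+\|\omega\Delta u\|_\infty\le C\Theta .
\end{equation}

Let $0<t<1$. Each $x\in B(y)$ lies in a subcube of $B(y)$ with $\lceil t/\eta\rceil$ sites per side. Comparing $u(x)$ with the mean over this subcube gives
\[
|u(x)|\le t^{-d/2}\|u\|_{2;B(y)}+d\,t\,\|\nabla u\|_{\infty;B(y)} .
\]
Thus $\|\omega u\|_\infty\le Ct^{-d/2}\Theta+Ct\|\omega\nabla u\|_\infty$. We insert this bound and (\ref{L2}) into Lemma~\ref{gradient}, and choose $t$ small depending only on $d$. This proves (\ref{lin-bound}).
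\end{proof}

\section{Some technical lemmas}\label{app-tech}

\begin{lemma}\label{interpolation}
Let $u$ and $u'$ be functions on the lattices in $\La$ with spacings $\eta$ and $\eta/L$, respectively. Let $Iu$ be the multilinear interpolation of the evenly reflected $u$, restricted to the finer lattice. Then
\[
\|\nabla Qu'\|_2\le\|\nabla u'\|_2,\qquad
\|\nabla Iu\|_p\le\|\nabla u\|_p\quad(p=2,\infty),\qquad
\|QIu-u\|_2\le\eta^2\|\Delta u\|_2 .
\]
\end{lemma}
\begin{proof}
The value of $\nabla Qu'$ on a bond $b$ is the mean of $\nabla u'$ along the $L^d$ straight paths of $L$ fine bonds which are parallel to $b$ and start in the cube of $b_-$. Each fine bond belongs to at most $L$ such paths altogether. Jensen's inequality gives the first bound.

The operator $I$ is a tensor product of one-dimensional interpolations, so let first $d=1$. At the fine site $y+s\eta$, $|s|<\frac12$, the value of $Iu$ is $u(y)+|s|(u(y\pm\eta)-u(y))$, with the sign of $s$. Averaging over $s$ gives $QI=1+\beta\eta^2\Delta$ with $0\le\beta\le\frac14$. In particular $I$ preserves the mean over $\La$. As $|Iu|^2\le I(|u|^2)$, it is a contraction in $\mathcal L^2$ and in $\mathcal L^\infty$. Also, $\nabla Iu$ on a fine bond is the mean of the derivative of the piecewise linear interpolant over this bond. This gives the second bound for $d=1$, and by taking tensor products for all $d$.

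In general $QI=\prod_\mu(1+\beta\eta^2\Delta_\mu)$, where the one-dimensional Laplacians commute and satisfy $0\le-\beta\eta^2\Delta_\mu\le1$. In a joint eigenbasis $0\le1-QI\le-\beta\eta^2\Delta$ holds for each eigenvalue, which gives the third bound.
\end{proof}

\begin{lemma}\label{projection}
Let $M$ be connected and simply connected. There is a family of maps $\pi_a$, depending on a random parameter $a$, with the following properties. For each $z\in\R^N$ the point $\pi_a(z)\in M$ is almost surely defined, $\pi_a=\pi$ on $M_{\rho/2}$, and
\[
\mathbb E\,|\pi_a(z)-\pi_a(z')|^2\le C|z-z'|^2,\qquad z,z'\in\R^N .
\]
\end{lemma}
\begin{proof}
Let $\mathcal Q\subset\R^N$ be a cube containing the $1$-neighbourhood of $\pi(\R^N)$. We use the following result of Hardt and Lin \cite[Lemma~6.1]{HL87}, in the form stated in \cite[Lemma~4]{DF18}. For compact, connected and simply connected $M\subset\mathcal Q$ there are a closed $(N-3)$-dimensional Lipschitz polyhedron $\Sigma\subset\mathcal Q\setminus M$ and a locally Lipschitz retraction $\varrho:\mathcal Q\setminus\Sigma\to M$ with $|D\varrho|\le C/\dist(\cdot,\Sigma)$. (For a sphere one can simply use $\varrho(z)=z/|z|$.)

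For $v,v'\in\mathcal Q\setminus\Sigma$ we have
\begin{equation}\label{retraction}
|\varrho(v)-\varrho(v')|\le C|v-v'|/\dist(v,\Sigma).
\end{equation}
This follows from the gradient bound if $|v-v'|\le\frac12\dist(v,\Sigma)$, and from the boundedness of $M$ otherwise. The $t$-neighbourhood of $\Sigma$ has volume $O(t^3)$, so $\dist(\cdot,\Sigma)^{-2}$ is integrable over $\mathcal Q$.

Let $a$ be uniformly distributed in the ball of radius $\rho':=\min\{1,\frac12\dist(M,\Sigma)\}$ around the origin. Let $\zeta:\R^N\to[0,1]$ be Lipschitz, equal to $0$ on $M_{\rho/2}$ and to $1$ outside $M_\rho$. Put
\[
v_a(z):=\pi(z)+\zeta(z)a,\qquad\pi_a(z):=\varrho(v_a(z)).
\]
If $z\in M_\rho$, then $\dist(v_a(z),\Sigma)\ge\rho'$. Otherwise $v_a(z)=\pi(z)+a$. In both cases $\mathbb E\dist(v_a(z),\Sigma)^{-2}\le C$. As $v_a$ is Lipschitz uniformly in $a$, the claim follows from (\ref{retraction}).
\end{proof}

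\end{document}
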